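\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts, hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{\mathcal{P}_1}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Well-posedness in measures for kinetic swarming models
  by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Ca\~nizo, Carrillo and Rosado on
  global existence, uniqueness and stability of compactly supported
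  measure solutions to a kinetic model of swarming with self-propulsion,
  friction and a locally Lipschitz interaction force. Once a linear term
  is added to both sides of the characteristic equations, one elementary
  inequality confines the characteristics to an explicit ball, gives a
  contraction on a time interval of any length, and yields stability in
  the Monge-Kantorovich-Rubinstein distance. The proof needs no local
  existence theory, continuation argument, cut-off or Gronwall lemma. It
  also covers models of Cucker-Smale type. For general interaction
  operators we show that the original statement needs additional
  assumptions, and we prove a corrected version by the same argument.
\end{abstract}

\section{Introduction}

A flock of birds or a school of fish can move coherently although each of
its members only reacts to the others. Two standard descriptions of this
behavior are the particle system of D'Orsogna et al.\ \cite{DCBC}, in
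which self-propelled individuals attract and repel each other through a
potential, and that of Cucker and Smale \cite{CS}, in which they align
their velocities. For large groups these systems are replaced by kinetic
equations for the distribution $f(t,x,v)$ of positions and velocities
\cite{CDP,HT}. It is useful to solve these equations in a space of
measures: particle configurations are then solutions themselves, and the
mean-field limit is a case of continuous dependence on the initial data.

For the Vlasov equation with a smooth force this program goes back to
\cite{BH,Dob,Neu}, and for the Cucker-Smale model it was carried out in
\cite{HL}. Ca\~nizo, Carrillo and Rosado \cite{CCR} treated locally
Lipschitz interactions together with the cubic friction of \cite{DCBC}.
Their main result \cite[Theorems 3.10 and 3.16]{CCR} is global existence,
uniqueness and stability for compactly supported data. Its proof rests on
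eleven lemmas about flows, fields and transported measures. These lead to
a short-time contraction on curves of measures, which is followed by a
continuation argument and a separate stability estimate.

Other routes are now known. One may pass to the limit in a time
discretization \cite{PR}, or take the characteristics themselves as the
unknown, as in \cite{Szn} and \cite[Theorem 1.3.2]{Gol} for globally
Lipschitz kernels; see also \cite{CSS,PT}. The shortest argument we know
is of the second kind. It regards the characteristics as the solution of
one differential equation in a function space, and applies the
Cauchy-Lipschitz theorem there and Gronwall's lemma twice. A recent
instance is \cite[Proposition 2.4]{BHPT}, whose linear growth assumption
excludes cubic friction. This argument can be adapted to the model of
\cite{CCR} by working in the uniform norm. It then has four parts: local
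existence, an a priori bound on the support, continuation (or the removal
of a cut-off), and a stability estimate.

In this paper we replace these four parts by one inequality for the
operator $\partial_t+\lambda$, whose proof takes two lines
(Lemma \ref{lem:key}). We write the characteristic equation
$\partial_t Z=\Psi(Z)$ as
\[
  \partial_t Z+\lambda Z=\lambda Z+\Psi(Z).
\]
On the right, the friction now appears as $(\lambda-\beta\abs{v}^2)v$,
which for large $\lambda$ is no longer than $\lambda v$, and this is
compensated exactly by the damping on the left. As a result the iteration
never leaves a ball of explicit radius, and Banach's fixed point theorem
applies on $[0,T]$ for any $T$. The same inequality gives the contraction
and the stability estimate. Of mass transportation we only need the
definition of the distance.

The devices involved are classical. Besides the choice of unknown just
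mentioned, we use Dobrushin's idea of transporting a coupling of the
initial data \cite{Dob} and Bielecki's exponentially weighted norms
\cite{Bie}. Adding a multiple of the unknown to both sides, so that
Duhamel's formula becomes a convex combination, is the way differential
equations on convex sets are solved in \cite[Chapter I]{Bre}; that result
has been used in mean-field problems to keep strategies or labels in a
convex set \cite{AFMS,MS}. What we add, and have not found elsewhere, is
the use of this shift with a growing ball to dispose of the a priori
estimate and the continuation, and the reduction of the whole proof to
Lemma \ref{lem:key}. As in \cite{CCR}, singular potentials and data
without compact support are not considered.

Section \ref{sec:prelim} fixes the models and the notation. Section
\ref{sec:main} contains the complete proof of the main result. Section
\ref{sec:general} treats the Cucker-Smale model and general operators. For
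the latter, \cite[Theorem 4.14]{CCR} does not hold as stated, and we give
counterexamples and a corrected version. Section \ref{sec:conseq} deduces
the mean-field limit.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The kinetic models}

The unknown $f_t$ is a probability measure on the phase space $\R^{2d}$,
whose points we write as $P=(x,v)$, and $\rho_t$ is its marginal in $x$.
The kinetic version \cite{CDP} of the model in \cite{DCBC} is
\begin{equation}
  \label{eq:swarming}
  \partial_t f+v\cdot\nabla_x f-(\nabla U*\rho)\cdot\nabla_v f
  +\dv_v\big((\alpha-\beta\abs{v}^2)vf\big)=0,
\end{equation}
where $U$ is the interaction potential and $\alpha,\beta\ge0$ measure
self-propulsion and friction. Models of Cucker-Smale type have the form
\begin{equation}
  \label{eq:CS}
  \partial_t f+v\cdot\nabla_x f=\dv_v\big((H*f)f\big),
\end{equation}
with a kernel $H:\R^{2d}\to\R^d$ and a convolution in both variables. Both
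are cases of
\begin{equation}
  \label{eq:general}
  \partial_t f+v\cdot\nabla_x f+\dv_v\big(\calH[f]f\big)=0,
\end{equation}
in which an operator $\calH$ gives the acceleration produced by $f$.

\subsection{Mass transportation and notation}

We write $B_R$ for the closed Euclidean ball of radius $R$ about the origin
of $\R^{2d}$. The probability measures on $\R^{2d}$ with finite first
moment form the set $\Po$, and those with compact support the set $\Pc$.
The Monge-Kantorovich-Rubinstein distance on $\Po$ is
\[
  W_1(f,g)=\inf_\pi\int\abs{P-Q}\,d\pi(P,Q),
\]
where $\pi$ runs over the transference plans, that is, the probability
measures with marginals $f$ and $g$.

We label characteristics by the points of a compact metric space $\Omega$
carrying a Borel probability measure $\pi$. For a continuous
$y:\Omega\to\R^{2d}$ we denote by $y\#\pi$ the image of $\pi$, and we set
\[
  \norm{y}_1=\int_\Omega\abs{y}\,d\pi
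  \ \le\ \norm{y}_\infty=\max_\Omega\abs{y}.
\]
Since $(y,z)\#\pi$ is a plan between $y\#\pi$ and $z\#\pi$,
\begin{equation}
  \label{eq:coupling}
  W_1(y\#\pi,z\#\pi)\le\norm{y-z}_1.
\end{equation}
Given $T>0$, let $\mathcal{X}$ be the space of continuous maps
$u:[0,T]\times\Omega\to\R^{2d}$. We write $u_t=u(t,\cdot)$ and
\[
  \norm{u}_{p,\kappa}=\max_{t\in[0,T]}e^{-\kappa t}\norm{u_t}_p,
  \qquad p\in\{1,\infty\},\quad\kappa>0.
\]
Each $\norm{\cdot}_{\infty,\kappa}$ is equivalent to the uniform norm, and
so makes $\mathcal{X}$ a Banach space.

\section{Well-posedness for the model with interaction and self-propulsion}
\label{sec:main}

Throughout this section we make the assumptions of \cite{CCR} on the
potential.

\begin{hyp}[Conditions on $U$]
  \label{hyp:U}
  The potential $U$ is in $\mathcal{C}^1(\R^d)$, its gradient is locally
  Lipschitz, and $\abs{\nabla U(x)}\le C_U(1+\abs{x})$ for all $x\in\R^d$.
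\end{hyp}

\subsection{Notion of solution}

We use the notion of \cite[Definition 3.3]{CCR}.

\begin{dfn}[Solution]
  \label{dfn:solution}
  A curve $f:[0,\infty)\to\Po$ solves \eqref{eq:swarming} with initial
  condition $f_0$ if the following hold.
  \begin{enumerate}
  \item The field $E=-\nabla U*\rho$ is continuous in $(t,x)$. It is
    locally Lipschitz and of at most linear growth in $x$, uniformly on
    bounded time intervals.
  \item We have $f_t=\calT^t\#f_0$, where $\calT$ is the flow of
    \begin{equation}
      \label{eq:char}
      \dot X=V,\qquad \dot V=E(t,X)+(\alpha-\beta\abs{V}^2)V.
    \end{equation}
  \end{enumerate}
\end{dfn}

As usual, the flow is the continuous map
$\calT:[0,\infty)\times\R^{2d}\to\R^{2d}$ such that $t\mapsto\calT^t(P)$
is the solution of \eqref{eq:char} starting at $P$. Its existence will be
part of our construction.

For $P=(x,v)$, $P'=(x',v')$ and $Z\in\mathcal{X}$, define
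\begin{align*}
  K(P,P')&=\big(v,\ (\alpha-\beta\abs{v}^2)v-\nabla U(x-x')\big),\\
  \Psi(Z)_t(\omega)&=\int_\Omega K\big(Z_t(\omega),Z_t(\omega')\big)
  \,d\pi(\omega').
\end{align*}
Then $\Psi(Z)\in\mathcal{X}$, and the equation
\begin{equation}
  \label{eq:Z}
  \partial_t Z=\Psi(Z)
\end{equation}
says precisely that each curve $t\mapsto Z_t(\omega)$ solves
\eqref{eq:char} for the field generated by the measures $Z_t\#\pi$. In
particular, if $\calT$ is the flow of a solution $f$ and
$\zeta:\Omega\to\R^{2d}$ is continuous with $\zeta\#\pi=f_0$, then
$Z_t=\calT^t\circ\zeta$ solves \eqref{eq:Z} and $Z_t\#\pi=f_t$.

\subsection{Estimates on the characteristics}

Here $T$, $\Omega$ and $\pi$ are arbitrary, $p\in\{1,\infty\}$ and
$\kappa>0$. We start with the inequality announced in the introduction.

\begin{lem}[Basic inequality]
  \label{lem:key}
  If $u,\partial_t u\in\mathcal{X}$ and $\lambda\ge0$, then
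  \[
    \norm{u}_{p,\kappa}\le\max\Big\{\norm{u_0}_p,\
    \frac{\norm{\partial_t u+\lambda u}_{p,\kappa}}{\lambda+\kappa}\Big\}.
  \]
\end{lem}

\begin{proof}
  Call $m$ the right hand side. Integrating
  $\partial_t(e^{\lambda t}u)=e^{\lambda t}(\partial_t u+\lambda u)$ gives
  \[
    e^{\lambda t}\norm{u_t}_p
    \le m+m\int_0^t(\lambda+\kappa)e^{(\lambda+\kappa)s}\,ds
    =m\,e^{(\lambda+\kappa)t}.\qedhere
  \]
\end{proof}

The estimates we need on the model are the following two.

\begin{lem}[Properties of $\Psi$]
  \label{lem:Psi}
  Set $A=1+\alpha+3C_U$.
  \begin{enumerate}
  \item For each $R>0$ there is $L_R>0$, nondecreasing in $R$ and
    independent of $\Omega,\pi,p,\kappa$, such that for all
    $Y,Z\in\mathcal{X}$ with values in $B_R$,
    \begin{equation}
      \label{eq:lip}
      \norm{\Psi(Y)-\Psi(Z)}_{p,\kappa}\le L_R\norm{Y-Z}_{p,\kappa}.
    \end{equation}
  \item For each $a\ge1$ there is $\lambda\ge0$ such that
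    \begin{equation}
      \label{eq:ball}
      \norm{Z}_{\infty,A}\le a\quad\Longrightarrow\quad
      \norm{\lambda Z+\Psi(Z)}_{\infty,A}\le(\lambda+A)\,a.
    \end{equation}
  \end{enumerate}
\end{lem}

\begin{proof}
  The kernel $K$ is locally Lipschitz. Let $L_R/2$ be its Lipschitz
  constant on $B_R\times B_R$ for the distance $\abs{P-Q}+\abs{P'-Q'}$.
  Then
  \[
    \abs{\Psi(Y)_t-\Psi(Z)_t}
    \le\tfrac12L_R\big(\abs{Y_t-Z_t}+\norm{Y_t-Z_t}_1\big)
    \quad\text{on }\Omega,
  \]
  which gives \eqref{eq:lip}.

  For the second point take $\lambda=\beta a^2e^{2AT}$. Fix $t\in[0,T]$,
  and note that $Z_t$ has values in $B_\varrho$ with
  $\varrho=ae^{At}\ge1$. For $P,P'\in B_\varrho$ we write
  \[
    \lambda P+K(P,P')
    =\big(\lambda x,\ (\lambda-\beta\abs{v}^2)v\big)
    +\big(v,\ \alpha v-\nabla U(x-x')\big).
  \]
  The first vector has length at most $\lambda\varrho$, because
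  $0\le\lambda-\beta\abs{v}^2\le\lambda$. The second has length at most
  $\varrho+\alpha\varrho+C_U(1+2\varrho)\le A\varrho$. Averaging over
  $P'=Z_t(\omega')$ gives \eqref{eq:ball}.
\end{proof}

\begin{cor}[Comparison of characteristics]
  \label{cor:compare}
  If $Y,Z\in\mathcal{X}$ solve \eqref{eq:Z} and have values in $B_R$, then
  \[
    \norm{Y_t-Z_t}_p\le e^{2L_Rt}\norm{Y_0-Z_0}_p,\qquad t\in[0,T].
  \]
  In particular, as every element of $\mathcal{X}$ is bounded, a solution
  of \eqref{eq:Z} is determined by its initial value.
\end{cor}

\begin{proof}
  Apply Lemma \ref{lem:key} to $u=Y-Z$ with $\lambda=0$ and $\kappa=2L_R$.
  By \eqref{eq:lip} we get
  $\norm{u}_{p,\kappa}\le\max\{\norm{u_0}_p,\frac12\norm{u}_{p,\kappa}\}$,
  and hence $\norm{u}_{p,\kappa}\le\norm{u_0}_p$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{thm}[Existence and uniqueness]
  \label{thm:existence}
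  Assume Hypothesis \ref{hyp:U}, and take $f_0\in\Pc$ supported in $B_a$,
  with $a\ge1$. Then \eqref{eq:swarming} has exactly one solution $f$ with
  initial condition $f_0$. It belongs to $\mathcal{C}([0,\infty);\Po)$,
  and
  \[
    \supp f_t\subseteq B_{ae^{At}}\qquad\text{for all }t\ge0.
  \]
\end{thm}

\begin{proof}
  Fix any $T>0$. Take $\Omega=B_a$, $\pi=f_0$, $R=ae^{AT}$, and $\lambda$
  as in \eqref{eq:ball}. The set
  \[
    \mathcal{F}=\{Z\in\mathcal{X}:\ \norm{Z}_{\infty,A}\le a\}
  \]
  is nonempty and closed, and its elements have values in $B_R$. For
  $Z\in\mathcal{F}$ define
  \[
    \Gamma(Z)_t=e^{-\lambda t}\,\id
    +\int_0^te^{-\lambda(t-s)}\big(\lambda Z_s+\Psi(Z)_s\big)\,ds,
  \]
  so that $\Gamma(Z)_0=\id$ and
  $(\partial_t+\lambda)\Gamma(Z)=\lambda Z+\Psi(Z)$. We use Lemma
  \ref{lem:key} twice. Together with \eqref{eq:ball} it gives
  $\norm{\Gamma(Z)}_{\infty,A}\le a$, so $\Gamma$ maps $\mathcal{F}$ into
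  itself. Together with \eqref{eq:lip} it gives
  \[
    \norm{\Gamma(Y)-\Gamma(Z)}_{\infty,2L_R}
    \le\frac{\lambda+L_R}{\lambda+2L_R}\,\norm{Y-Z}_{\infty,2L_R},
  \]
  so $\Gamma$ is a contraction. Its fixed point solves \eqref{eq:Z} on
  $[0,T]\times B_a$, with $Z_0=\id$ and $\abs{Z_t}\le ae^{At}$.

  By Corollary \ref{cor:compare} with $p=\infty$, increasing $T$ or $a$
  only extends $Z$. We thus obtain a continuous map $\calT=(X,V)$ on
  $[0,\infty)\times\R^{2d}$, and we set $f_t=\calT^t\#f_0$. This curve has
  the stated support, and it is continuous by \eqref{eq:coupling}. Its
  field
  \[
    E(t,x)=-\int\nabla U\big(x-X_t(P)\big)\,df_0(P)
  \]
  inherits from $\nabla U$ the properties in point 1 of Definition
  \ref{dfn:solution}, since $X$ is continuous and bounded on each set
  $[0,T]\times B_a$. By \eqref{eq:Z}, $\calT$ is the flow of
  \eqref{eq:char} for this field. Hence $f$ is a solution.

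  Finally, the flow of any solution with initial condition $f_0$ solves
  \eqref{eq:Z} on $[0,T]\times B_a$ with initial value $\id$. It equals
  $Z$ there by Corollary \ref{cor:compare}, which proves uniqueness.
\end{proof}

\subsection{Stability}

\begin{thm}[Stability in $W_1$]
  \label{thm:stability}
  Assume Hypothesis \ref{hyp:U} and take $a\ge1$. There is a smooth,
  strictly increasing function $r$ on $[0,\infty)$ with $r(0)=1$,
  depending only on $a$ and on the equation, such that
  \[
    W_1(f_t,g_t)\le r(t)\,W_1(f_0,g_0),\qquad t\ge0,
  \]
  for any two solutions $f,g$ of \eqref{eq:swarming} whose initial
  conditions are supported in $B_a$.
\end{thm}

\begin{proof}
  Fix $T>0$, and let $\pi$ be any plan between $f_0$ and $g_0$, seen as a
  measure on $\Omega=B_a\times B_a$. If $\calT_f$ and $\calT_g$ are the
  two flows, then $Y_t(P,Q)=\calT_f^t(P)$ and $Z_t(P,Q)=\calT_g^t(Q)$
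  solve \eqref{eq:Z}. By the previous proof they have values in $B_R$,
  with $R=ae^{AT}$. Writing $\ell(T)=2L_R$, we get from
  \eqref{eq:coupling} and Corollary \ref{cor:compare} with $p=1$ that
  \[
    W_1(f_T,g_T)\le\norm{Y_T-Z_T}_1
    \le e^{T\ell(T)}\int\abs{P-Q}\,d\pi(P,Q).
  \]
  Now take the infimum over $\pi$. Since $\ell$ is positive and
  nondecreasing, the function
  $r(t)=\exp\big(t\int_0^1\ell(t+s)\eta(s)\,ds\big)$, where
  $\eta\in\mathcal{C}_c^\infty(0,1)$ is a probability density, is at least
  $e^{t\ell(t)}$ and has the required properties.
\end{proof}

This completes the proof of \cite[Theorems 3.10 and 3.16]{CCR}.

\section{Well-posedness for other models}
\label{sec:general}

To extend the above results to another equation it is enough to check
Lemma \ref{lem:Psi} for it. Solutions are always understood as in
Definition \ref{dfn:solution}, with the corresponding field and
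characteristic system.

\subsection{The Cucker-Smale model}

The next result contains \cite[Theorems 4.6 and 4.8]{CCR}.

\begin{thm}[Models of Cucker-Smale type]
  \label{thm:CS}
  Assume that $H$ is locally Lipschitz and that
  $\abs{H(x,v)}\le C_H(1+\abs{x}+\abs{v})$. Then the conclusions of
  Theorems \ref{thm:existence} and \ref{thm:stability} hold for
  \eqref{eq:CS}, with $A=1+5C_H$.
\end{thm}

\begin{proof}
  The kernel is now $K(P,P')=(v,-H(P-P'))$. It is locally Lipschitz, which
  gives \eqref{eq:lip}. For $\varrho\ge1$ it is bounded by $A\varrho$ on
  $B_\varrho\times B_\varrho$, which gives \eqref{eq:ball} with
  $\lambda=0$. The field $H*f$ inherits its regularity and growth from $H$
  as before.
\end{proof}

\subsection{General operators}

Consider now \eqref{eq:general}, whose characteristic system is
$\dot X=V$, $\dot V=\calH[f](t,X,V)$. Global well-posedness is asserted in
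\cite[Theorem 4.14]{CCR} under two assumptions. The first is that, on
balls, $\calH[f]$ is Lipschitz in $(x,v)$ and Lipschitz in $f$ for the
distance $\max_{s\in[0,T]}W_1(f_s,g_s)$. The second is that the
characteristics are globally defined for each \emph{given} curve $f$. These
assumptions do not suffice.

\begin{rem}[Two counterexamples]
  \label{rem:counter}
  Take $d=1$, $f_0=\delta_{(0,1)}$ and $m_f(t)=\int v\,df_t$. The operators
  \[
    \calH[f](t,x,v)=m_f(t)^2
    \qquad\text{and}\qquad
    \calH[f](t,x,v)=m_f(T)/T
  \]
  satisfy both assumptions, since they do not depend on $(x,v)$ and
  $\abs{m_f(t)-m_g(t)}\le W_1(f_t,g_t)$. Any solution is a Dirac mass,
  with velocity $V(t)$. For the first operator $\dot V=V^2$, so the
  solution blows up at $t=1$. For the second $V(T)=1+V(T)$, so there is no
  solution on $[0,T]$. (The kinetic equation and its characteristics are
  written in \cite{CCR} with opposite signs of $\calH$. We follow the
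  characteristics; for the other convention, replace $\calH$ by $-\calH$.)
\end{rem}

One must therefore limit the growth of $\calH[f]$ in terms of $f$, and
prevent it from depending on the future. Let $\mathcal{A}$ be the set of
$W_1$-continuous curves $f:[0,\infty)\to\Pc$ whose supports stay bounded on
bounded time intervals. We suppose that $\calH$ assigns to each
$f\in\mathcal{A}$ a continuous field
$\calH[f]:[0,\infty)\times\R^{2d}\to\R^d$, and we look for solutions in
$\mathcal{A}$.

\begin{hyp}[Conditions on $\calH$]
  \label{hyp:H}
  There are constants $C_{R,T}\ge0$ and $C_T\ge0$, nondecreasing in $R$
  and $T$, such that for $0\le t\le T$ the following hold.
  \begin{enumerate}
  \item If $P,Q\in B_R$ and $f_s,g_s$ are supported in $B_R$ for $s\le t$,
    then
    \[
      \abs{\calH[f](t,P)-\calH[g](t,Q)}
      \le C_{R,T}\Big(\abs{P-Q}+\max_{s\le t}W_1(f_s,g_s)\Big).
    \]
  \item If $\varrho\ge1$, $(x,v)\in B_\varrho$ and $f_s$ is supported in
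    $B_\varrho$ for $s\le t$, then
    \[
      v\cdot\calH[f](t,x,v)\le C_T\,\varrho^2.
    \]
  \end{enumerate}
\end{hyp}

For operators which do not depend on the future, point 1 is equivalent to
the Lipschitz assumption of \cite{CCR}, as one sees by keeping $f$ and $g$
constant after time $t$. Point 2 takes the place of the assumption on the
characteristics. Both points hold for \eqref{eq:swarming}, for
\eqref{eq:CS}, and for sums of their forces.

\begin{thm}[General models]
  \label{thm:general}
  Under Hypothesis \ref{hyp:H}, the conclusions of Theorems
  \ref{thm:existence} and \ref{thm:stability} hold for \eqref{eq:general},
  with $A=2+C_T$ on each interval $[0,T]$.
\end{thm}

\begin{proof}
  For $Z=(X,V)\in\mathcal{X}$ set
  $\Psi(Z)_t=\big(V_t,\calH[f](t,Z_t)\big)$, where
  $f_s=Z_{\min\{s,T\}}\#\pi$. We check Lemma \ref{lem:Psi}. By point 1 and
  \eqref{eq:coupling}, for $Y,Z$ with values in $B_R$,
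  \[
    \abs{\Psi(Y)_t-\Psi(Z)_t}\le(1+C_{R,T})\abs{Y_t-Z_t}
    +C_{R,T}\max_{s\le t}\norm{Y_s-Z_s}_1.
  \]
  The maximum is at most $e^{\kappa t}\norm{Y-Z}_{p,\kappa}$, so
  \eqref{eq:lip} holds with $L_R=1+2C_{R,T}$.

  Now take $R=ae^{AT}$. Using \eqref{eq:lip} with $Y=0$, we find $M$ such
  that $\abs{\Psi(Z)}\le M$ for every $Z$ with values in $B_R$. Set
  $\lambda=M^2/2$. If $\norm{Z}_{\infty,A}\le a$ and $\varrho=ae^{At}$,
  then point 2 gives $Z_t\cdot\Psi(Z)_t\le(A-1)\varrho^2$. Therefore
  \[
    \abs{\lambda Z_t+\Psi(Z)_t}^2
    \le\lambda^2\varrho^2+2\lambda(A-1)\varrho^2+2\lambda
    \le(\lambda+A)^2\varrho^2,
  \]
  which is \eqref{eq:ball}. The proofs of Corollary \ref{cor:compare} and
  of Theorems \ref{thm:existence} and \ref{thm:stability} now apply. The
  field $\calH[f]$ is continuous and locally Lipschitz by assumption, and
  $\ell(T)$ is still nondecreasing.
\end{proof}

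\begin{rem}[Without the growth condition]
  If only point 1 is assumed, the blow-up seen in Remark
  \ref{rem:counter} is the only obstruction. Indeed, Corollary
  \ref{cor:compare} does not use point 2. It gives uniqueness and
  stability while solutions exist, with a constant depending on the radius
  reached by their supports. For existence, take $R>a$ and let $\Pi$ be
  the projection onto $B_R$. The operator $\calH[\Pi\#f](t,\Pi P)$
  satisfies point 1, and also point 2 because it is bounded on bounded
  time intervals. Its solution solves the original equation \eqref{eq:Z},
  with $\Omega=\supp f_0$, up to the first time $T_R\in(0,\infty]$ at which
  its support meets $\partial B_R$. By uniqueness these solutions extend
  each other as $R$ grows. This gives a solution on $[0,T^*)$, with
  $T^*=\sup_RT_R$, whose supports are unbounded if $T^*<\infty$.
\end{rem}

\section{A consequence of stability: the mean-field limit}
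\label{sec:conseq}

When $\Omega=\{1,\dots,N\}$ and $\pi$ has masses $m_1,\dots,m_N$, equation
\eqref{eq:Z} is the particle system. For the models \eqref{eq:swarming} and
\eqref{eq:CS} it reads
\begin{equation}
  \label{eq:particles}
  \dot P_i=\sum_{j=1}^Nm_jK(P_i,P_j),\qquad i=1,\dots,N.
\end{equation}
We recover in this way the convergence of the particle method
\cite[Section 5.1]{CCR}.

\begin{cor}[Convergence of particle systems]
  Under the assumptions of Theorem \ref{thm:existence} or Theorem
  \ref{thm:CS}, let $f$ be the solution with initial condition $f_0$
  supported in $B_a$, and take $P_1(0),\dots,P_N(0)\in B_a$. Then
  \eqref{eq:particles} has a unique global solution, and
  $f^N_t=\sum_im_i\delta_{P_i(t)}$ satisfies
  \[
    W_1(f^N_t,f_t)\le r(t)\,W_1(f^N_0,f_0),\qquad t\ge0,
  \]
  with $r$ independent of $N$.
\end{cor}

\begin{proof}
  Let $\calT$ be the flow of the measure solution starting from $f^N_0$.
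  Then $P_i(t)=\calT^t(P_i(0))$ solves \eqref{eq:particles}, and it is the
  only solution by Corollary \ref{cor:compare}. Hence $f^N$ is that
  measure solution, and the stability estimate applies.
\end{proof}

\end{document}
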